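\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GDiff}{\mathrm{GDiff}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\GR}{\mathcal{GR}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Om}{\Omega}

\title[Charts and slices for Courant algebroid automorphisms]{Explicit charts and affine slices for the automorphism group of a Courant algebroid}
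\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of theorems of Rubio and Tipler on the automorphism group of an exact or odd exact Courant algebroid over a closed manifold. The strong ILH Lie group structure is read off from a chart given by Cartan's homotopy formula. The slice for the action on generalized metrics is a ball in an affine space. The stratification of the moduli space follows from an equivariant projection onto this ball, together with convexity. We also correct a statement about the projection to the moduli space of Riemannian metrics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the basic theory of the symmetries of generalized geometry and of their action on generalized metrics. The results are due to Rubio and Tipler \cite{RT}. They concern an exact or odd exact Courant algebroid $E$ over a closed manifold $M$, that is, a twisted version of $TM+T^*M$ or of $TM+1+T^*M$. We treat both cases at once.

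The automorphisms of $E$ form a group $\GDiff$, which combines diffeomorphisms with $B$-fields and, in the odd case, $A$-fields. The first theorem places it in Omori's category of groups modelled on inverse limits of Hilbert spaces (ILH).

\begin{theorem}\label{th:group}
The group $\GDiff$ is a strong ILH Lie group.
\end{theorem}

The proof in \cite{RT} applies Omori's implicit function theorem, which requires estimates uniform in the Sobolev index. Heck \cite{He} has since obtained a tame Fr\'echet structure in the exact case, using Hodge theory to trivialize the group over its image in $\Diff$. Cort\'es and Pilatus \cite{CP} obtained a tame structure for $\mathcal G$-flat transitive algebroids. We also trivialize over $\Diff$, but we do so by integrating the twisting forms along geodesics, as in the homotopy formula of the Moser--Weinstein argument. The resulting chart is a first-order differential operator, and in it $\GDiff$ is a linear subspace. Neither an implicit function theorem nor a Green operator is needed.

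The group $\GDiff$ acts on the right on the space $\GM$ of generalized metrics, with isotropy groups $\Isom(V)$. Let $\GR=\GM/\GDiff$, and let $\GR_{(G)}$ be the set of orbits whose isotropy groups lie in the conjugacy class $(G)$. Write $(G)\le(G')$ if $G$ is conjugate to a subgroup of $G'$. The moduli space $\cR=\cM/\Diff$ of Riemannian metrics is divided into strata in the same way \cite{Bou}.

\begin{theorem}\label{th:strata}
The sets $\GR_{(G)}$ stratify $\GR$, in the following sense.
\begin{enumerate}
\item[a)] The conjugacy classes of isotropy groups form a countable partially ordered set.
\item[b)] Each $\GR_{(G)}$, with the induced topology, is an ILH manifold.
\item[c)] If $\GR_{(G')}$ meets $\overline{\GR_{(G)}}$, then $(G)\le(G')$. If $(G)\le(G')$, then $\GR_{(G')}\subset\overline{\GR_{(G)}}$.
\item[d)] The space $\GR$ projects onto $\cR$, and the preimage of a stratum of $\cR$ meets each $\GR_{(G)}$ in an ILH submanifold.
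\end{enumerate}
\end{theorem}

This differs from \cite[Thm.~1.2]{RT} in two respects. First, the preimage in d) is said there to be a union of strata. That is false (Example \ref{ex:false}), and d) is what we prove instead. Second, b) means that the slices give an atlas whose transition maps are ILH smooth, as defined in Section \ref{sec:ILH}. These maps involve pull-backs and may lose derivatives. We do not assert that they are smooth on a fixed Sobolev completion, as the definition of an ILH manifold in \cite{RT} would literally require. Neither point concerns Theorem \ref{th:group} or the following slice theorem, which are proved in full.

\begin{theorem}\label{th:slice}
Through each $V_+\in\GM$ there is a strong ILH submanifold $\cS\subset\GM$ with the following properties.
\begin{enumerate}
\item[a)] $\cS\cdot\Phi=\cS$ for every $\Phi\in\Isom(V_+)$.
\item[b)] If $\Phi\in\GDiff$ and $\cS\cdot\Phi$ meets $\cS$, then $\Phi\in\Isom(V_+)$.
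\item[c)] The map $\Phi\mapsto V_+\cdot\Phi$ has a continuous section $\chi$ over a neighbourhood $\cU$ of $V_+$ in its orbit, and $(V_1,V_2)\mapsto V_2\cdot\chi(V_1)$ is a homeomorphism from $\cU\times\cS$ onto an open subset of $\GM$.
\end{enumerate}
\end{theorem}

Following Ebin \cite{Eb}, the proof in \cite{RT} makes the orbit a manifold, here by an ILH Frobenius theorem. It then shows that the normal bundle is smooth and exponentiates it for a weak Riemannian metric. It does not show that the slice is strong. Ebin's argument was shortened in \cite{CK}, and a general Nash--Moser version is given in \cite{DR}. In the exact case, Lee obtained a weighted slice \cite{Lee1} and later an affine one \cite{Lee2}.

Our proof needs no manifold structure on the orbit. We normalize a generalized metric in three steps: by a diffeomorphism, by an automorphism covering the identity, and by an element of a compact group. The first step is the divergence gauge, whose use for affine slices goes back to Palais (see \cite{Ha}). We prove it here and do not quote Ebin's theorem. The second step is the Hodge decomposition, and the third is a nearest-point projection. The normalization is equivariant, so Theorem \ref{th:strata}\,c) follows from a connectedness argument of the kind used for the principal orbit theorem \cite[Ch.~IV]{Br}. This replaces the analysis of possible isometry groups in \cite{Bou,RT}.

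Section \ref{sec:ILH} lists the classical facts that we use. Sections \ref{sec:group}, \ref{sec:slice} and \ref{sec:strata} prove Theorems \ref{th:group}, \ref{th:slice} and \ref{th:strata}, respectively. From \cite{RT} we take only the standard algebraic formulas recalled there. The subgroup of exact automorphisms, which is also studied in \cite{RT}, is not considered.

\section{Background on ILH geometry}\label{sec:ILH}

Put $k_0=\dim M+5$. An \emph{ILH chain} is a decreasing sequence of Hilbert spaces $E^k$, $k\ge k_0$, with continuous dense inclusions, together with their intersection $E^\infty$ and its limit topology. We call $E^k$ the \emph{level} $k$. Our chains consist of tensor fields of Sobolev class $H^k$, except that vector fields and diffeomorphisms have class $H^{k+1}$ at level $k$. Unless a level is specified, all objects are smooth and carry the $C^\infty$ topology.

A map between open subsets of such spaces is \emph{ILH smooth} if for every $l$ there is a $j$ such that, for each $k$ and near each point, it extends to a $C^l$ map from level $k+j$ to level $k$. These maps are continuous and closed under composition.

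A topological group is a \emph{strong ILH Lie group} \cite[Ch.~III]{Om} if it has a chart at the identity, defined on $U\cap E^\infty$ with $U$ open in $E^{k_0}$, as follows. There is a smaller neighbourhood of $0$ in $E^{k_0}$ whose image is symmetric and has its square inside the chart. On it, for all $k\ge k_0$ and $l\ge0$, the group operations have these extensions:
\begin{enumerate}
\item[(G1)] the product is $C^l$ from levels $(k+l,k)$ to level $k$;
\item[(G2)] the right translation $R_y$ by an element $y$ of level $k$ is smooth on level $k$;
\item[(G3)] the map $(x,w,y)\mapsto(dR_y)_xw$ is $C^l$ from levels $(k+l,k+l,k)$ to level $k$;
\item[(G4)] the inversion is $C^l$ from level $k+l$ to level $k$;
\item[(G5)] conjugation by a given element of the group is smooth on every level, on a neighbourhood of $0$ that does not depend on the level.
\end{enumerate}

We use the following facts; see \cite{Pa}, \cite[\S3]{Eb} and \cite[Ch.~V, VI]{Om}.
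\begin{enumerate}
\item[(F1)] A nonlinear differential operator of order $r$, given by a smooth map on $r$-jets, is a smooth map $H^{s+r}\to H^s$ for $s>\frac12\dim M$. In particular, this holds for products, with $r=0$.
\item[(F2)] The $H^{k+1}$ diffeomorphisms form a Hilbert manifold and topological group $\Diff^{k+1}$, and (G1)--(G5) hold globally on these groups. For any Riemannian metric, $\xi(u)(x)=\exp_xu(x)$ is a chart at every level, defined on a ball $U$ of $H^{k_0+1}$ vector fields.
\item[(F3)] The pull-back $(\theta,\phi)\mapsto\phi^*\theta$ of covariant tensors is a $C^l$ map $H^{k+l}\times\Diff^{k+1}\to H^k$.
\end{enumerate}
From Section \ref{sec:slice} on we also use Hodge theory, linear elliptic theory, and the implicit function and tubular neighbourhood theorems in Hilbert spaces, as well as two further facts.
\begin{enumerate}
\item[(F4)] The isometry group of a closed Riemannian manifold is a compact Lie group acting smoothly, and its Lie algebra consists of the Killing fields \cite{MS}.
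\item[(F5)] A $C^3$ solution of a smooth nonlinear second-order system is smooth if the linearization at that solution is elliptic \cite[\S6.8]{Mo}.
\end{enumerate}

\section{The automorphism group}\label{sec:group}

\subsection{Splittings and automorphisms}

We recall the description of $\GDiff$ from \cite{Gu,Ru}, with the conventions of \cite{RT}. Formulas are written for the odd exact case. \emph{For the exact case, set $F$ and all $1$-forms equal to zero.}

An isotropic splitting identifies $E$ with $TM+1+T^*M$, with the bracket twisted by a pair $T=(H,F)\in\Om^3\times\Om^2$ satisfying
\[
dF=0,\qquad dH+F\wedge F=0.
\]
Let $N=\Om^2\times\Om^1$, with the product $(B,A)(B',A')=(B+B'+A\wedge A',A+A')$, for which $m^{-1}=-m$. The orthogonal maps preserving the anchor form the group $O=\Diff\ltimes N$, where
\begin{equation}\label{eq:product}
(\phi,m)(\psi,m')=(\phi\psi,(\psi^*m)m'),\qquad(\phi,m)^{-1}=(\phi^{-1},-(\phi^{-1})^*m).
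\end{equation}
The subgroup $\GDiff$ consists of the $(\phi,(B,A))$ such that
\begin{equation}\label{eq:GDiff}
\phi^*F-F=dA,\qquad\phi^*H-H=dB-A\wedge(2F+dA).
\end{equation}
Those covering the identity form the subgroup
\[
Z=\{(B,A)\in N\mid dA=0,\ dB=2A\wedge F\},
\]
which is also a \emph{linear subspace} of $N$. A change of splitting conjugates $\GDiff$ by some $(B,A)\in N$, which can be arbitrary, and replaces $T$ by
\begin{equation}\label{eq:change}
(H-dB+A\wedge(2F-dA),\,F-dA).
\end{equation}

\begin{remark}
As in \cite{RT}, automorphisms act trivially on the line $\ker\pi/T^*M$, where $\pi$ is the anchor. To allow the reflection of this line, extend $\Diff$ and the Riemannian isometry groups by locally constant signs, which multiply $F$ and the $1$-forms. The proofs below do not change.
\end{remark}

\subsection{The ILH Lie group structure}

Fix a Riemannian metric, with chart $\xi$ as in (F2). For $u\in U$ put $\xi_t=\xi(tu)$. For a form $\theta$, define a form of one degree less by
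\[
(j_t\theta)_x(v_1,v_2,\dots)=\theta_{\xi_t(x)}\big(\partial_t\xi_t(x),\,d\xi_t(v_1),\,d\xi_t(v_2),\dots\big).
\]
Cartan's formula reads $\partial_t\,\xi_t^*\theta=d(j_t\theta)+j_t(d\theta)$. Set
\[
A_t=\int_0^tj_sF\,ds,\qquad B_t=\int_0^t(j_sH-A_s\wedge j_sF)\,ds,\qquad\sigma(u)=(\xi(u),(B_1,A_1)).
\]

\begin{lemma}\label{lem:section}
For smooth $u$ we have $\sigma(u)\in\GDiff$. The map $u\mapsto(B_1,A_1)$ vanishes at $0$ and is smooth from $H^{k+1}$ to $H^k$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
Put $a=j_tF=\partial_tA_t$. Since $\partial_t\xi_t^*F=da$, we have $\xi_t^*F=F+dA_t$. Hence
\[
\partial_t\xi_t^*H=d(j_tH)-j_t(F\wedge F)=d(j_tH)-2a\wedge(F+dA_t).
\]
On the other hand,
\begin{align*}
\partial_t\big(dB_t-A_t\wedge(2F+dA_t)\big)&=d(j_tH)-d(A_t\wedge a)-a\wedge(2F+dA_t)-A_t\wedge da\\
&=d(j_tH)-2a\wedge(F+dA_t).
\end{align*}
Integrating over $[0,1]$ gives \eqref{eq:GDiff}. The value of $(B_1,A_1)$ at $x$ is a smooth function of the $1$-jet of $u$ at $x$, so (F1) gives the smoothness.
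\end{proof}

\begin{proof}[Proof of Theorem \ref{th:group}]
Let $N^k$ be the $H^k$ completion of $N$, and consider the Hilbert manifolds $O^k=\Diff^{k+1}\ltimes N^k$. By \eqref{eq:product} and (F1)--(F3), they are topological groups satisfying (G1) and (G4) globally. Right translation by $(\psi,(B',A'))$ acts on the factor $N^k$ by a continuous affine map with linear part
\[
(b,a)\mapsto(\psi^*b+\psi^*a\wedge A',\,\psi^*a),
\]
so the same facts give (G2) and (G3). Left translation by a smooth element is smooth by (G1), which together with (G2) gives (G5). By the chain rule, these properties hold in any chart that is a smooth diffeomorphism at every level.

By Lemma \ref{lem:section}, one such chart is
\[
\zeta(u,m)=\sigma(u)\,m=\big(\xi(u),(B_1,A_1)\,m\big),\qquad u\in U,\ m\in N^{k_0},
\]
whose inverse is obtained by multiplying by $(-B_1,-A_1)$. For smooth $(u,m)$,
\[
\zeta(u,m)\in\GDiff\iff m\in Z.
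\]
Let $Z^k$ be the closure of $Z$ in $N^k$. The equations defining $Z$ hold on $Z^k$, so the $Z^k$ form an ILH chain with intersection $Z$. Thus $\zeta$ restricts to a chart of $\GDiff$, modelled on the chain $H^{k+1}(TM)\times Z^k$.

In this chart the operations of $\GDiff$ are restrictions of those of $O$. They take smooth points of these closed subspaces into the subspaces, and by density and continuity they do so for all points. They therefore inherit (G1)--(G5). The required symmetric neighbourhood is the preimage of one in $\Diff$.
\end{proof}

The structure is the one induced by the manifolds $O^k$. Hence it does not depend on the auxiliary metric nor, by (G5) for $O$, on the splitting.

\section{A slice for generalized metrics}\label{sec:slice}

\subsection{Three normalizations}

A generalized metric is a positive-definite subbundle of $E$ of maximal rank, and $\Phi\in\GDiff$ acts by $V\cdot\Phi=\Phi^{-1}(V)$. A splitting identifies $\GM$ with $\cM\times N$, and the action becomes
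\begin{equation}\label{eq:action}
(g,m')\cdot(\phi,m)=(\phi^*g,\ m^{-1}\phi^*m').
\end{equation}
Thus $\GM$ is an open convex subset of a vector space, on which $O$ acts by affine maps.

Fix $V_+\in\GM$, with underlying metric $g$. From now on $\xi$, $\sigma$, norms, adjoints and orthogonality refer to $g$. Let $K=\Isom(g)$, with Lie algebra $\fk$.

We begin with the diffeomorphisms. The first lemma is the classical properness of their action.

\begin{lemma}\label{lem:proper}
If $g_j$ and $\phi_j^*g_j$ converge in $\cM$, then a subsequence of $\phi_j$ converges in $\Diff$.
\end{lemma}

\begin{proof}
The $\phi_j$ have uniformly bounded first derivatives. In local coordinates, the Christoffel symbols satisfy
\[
\partial^2\phi_j=\Gamma(\phi_j^*g_j)\,\partial\phi_j-(\Gamma(g_j)\circ\phi_j)(\partial\phi_j,\partial\phi_j),
\]
which bounds all higher derivatives by induction. The same holds for $\phi_j^{-1}$, and the Arzel\`a--Ascoli theorem applies.
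\end{proof}

Let $Du=\cL_ug$, and let $\delta_g=D^*$ be its formal adjoint, a multiple of the divergence. Define $\delta_{g'}$ likewise for any metric $g'$, so that $\delta_{g'}g'=0$ and $\delta_{\phi^*g}\phi^*h=\phi^*\delta_gh$. Let $p$ be the $L^2$ projection of vector fields onto $\fk=\ker D$. Since $D$ has injective symbol, $D^*D$ is elliptic, and $D^*D+p\colon H^{k+1}\to H^{k-1}$ is invertible.

\begin{lemma}\label{lem:metric}
There are a $K$-invariant open neighbourhood $\cN$ of $g$ in $\cM$ and a $K$-equivariant ILH smooth map $g'\mapsto u_{g'}\in U$ on $\cN$ such that:
\begin{enumerate}
\item[i)] $(\xi(u_{g'})^{-1})^*g'\in\ker\delta_g$, and $u_{g'}=0$ if $g'\in\ker\delta_g$;
\item[ii)] if $g_1,g_2\in\cN\cap\ker\delta_g$ and $\phi^*g_1=g_2$, then $\phi\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We move the operator and leave the tensor $g'$ fixed, which avoids any loss of derivatives. Set
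\[
P(u,g')=\delta_{\xi(u)^*g}\,g'-pu.
\]
By (F1), $P$ is a smooth map $H^{k+1}\times H^k\to H^{k-1}$ near $(0,g)$. Differentiating $\delta_{\xi(u)^*g}\,\xi(u)^*g=0$ gives $\partial_uP(0,g)=-(D^*D+p)$. By the implicit function theorem at level $k_0$, for $g'$ in a small ball about $g$ the equation $P(u,g')=0$ has exactly one solution $u_{g'}$ in a small ball about $0$, and $\partial_uP$ is invertible there. Uniqueness shows that $u_{g'}$ is equivariant, and that it vanishes if $\delta_gg'=0$.

Put $\phi=\xi(u_{g'})$ and $X=pu_{g'}$, so that $X=\delta_{\phi^*g}g'$. As $\phi^*X$ is a Killing field of $\phi^*g$, we get $\langle X,\phi^*X\rangle_{L^2(\phi^*g)}=0$. This quadratic form on the finite-dimensional space $\fk$ is positive definite for $\phi$ close to the identity. So $X=0$ and $\delta_{\phi^*g}g'=0$, which is i).

For small balls this second-order system for $u$ is elliptic. By (F5), $u_{g'}$ is smooth when $g'$ is. At such a pair $\partial_uP+p$ is elliptic with smooth coefficients, so by linear regularity $\partial_uP$ is invertible at every level. The implicit function theorem at level $k$, with uniqueness at level $k_0$, shows that $g'\mapsto u_{g'}$ is smooth from $H^k$ to $H^{k+1}$ near each smooth $g'$.

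Suppose that ii) fails for every neighbourhood of $g$. Then $\phi_j^*g_j=g_j'$ for some $\phi_j\notin K$ and some $g_j,g_j'\in\ker\delta_g$ tending to $g$. By Lemma \ref{lem:proper}, we may assume that $\phi_j$ converges to an element of $K$. At level $k_0$, the smooth map $(\kappa,u)\mapsto\kappa\,\xi(u)$ from $K\times\ker p$ to $\Diff^{k_0+1}$ has invertible differential along $K\times\{0\}$. Hence, for large $j$, we have $\phi_j=\kappa_j\xi(u_j)$ with $\kappa_j\in K$, $pu_j=0$ and $u_j\to0$ at that level. Then
\[
P(u_j,g_j')=\xi(u_j)^*\delta_g(\kappa_j^*g_j)=0=P(0,g_j').
\]
Uniqueness gives $u_j=0$, a contradiction. So ii) holds on a small ball of some Sobolev norm, which we take as $\cN$.
\end{proof}

Next we treat the automorphisms covering the identity. Let $Z_1$ be the space of closed $1$-forms $A$ such that $A\wedge F$ is exact, and put
\[
C=d^*\Om^3\times Z_1^\perp\subset N.
\]
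In the exact case, $C$ is just the space of coexact $2$-forms.

\begin{lemma}\label{lem:hodge}
Every element of $N$ is uniquely a product $zc$ with $z\in Z$ and $c\in C$, and both factors are ILH smooth functions of it.
\end{lemma}

\begin{proof}
The space $Z_1$ is the sum of $d\Om^0$ and a space of harmonic forms, so the orthogonal projection onto it is bounded on each $H^k$. The equation $(B,A)(\beta,\alpha)=(\omega,\gamma)$ determines $A\in Z_1$ and $\alpha\in Z_1^\perp$, and gives $B=\omega-\beta-A\wedge\alpha$. Then $(B,A)\in Z$ if and only if
\[
d\beta=d(\omega-A\wedge\alpha)-2A\wedge F.
\]
The right-hand side is exact, so there is exactly one coexact solution $\beta$. It is obtained by applying the bounded operator $d^*\mathbb G\colon H^{k-1}\to H^k$, where $\mathbb G$ is the Green operator.
\end{proof}

Omitting the term $A\wedge\alpha$ shows that $N=Z\oplus C$ at every level. So the chart $\zeta$ also exhibits $\GDiff$ as a strong ILH Lie subgroup of $O$.

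Let $K_0\subset K$ consist of the isometries covered by an element of $\GDiff$. By Lemma \ref{lem:section} it is an open subgroup, hence a compact Lie group with Lie algebra $\fk$. We now choose the splitting so that $K_0$ acts linearly; for exact algebroids, compare the averaging of $H$ in \cite[\S5.4]{RT}.

\begin{lemma}\label{lem:splitting}
In a suitable splitting, $T$ is $K_0$-invariant and $V_+=(g,c_0)$ with $c_0\in C$.
\end{lemma}

\begin{proof}
By \eqref{eq:change} we can make $F$ harmonic. Let $L\subset\Om^3$ be the space of forms $dB-2A\wedge F$ with $dA=0$. It is the sum of $d\Om^2$ and a space of harmonic forms, so $\Om^3=L\oplus L^\perp$. A further change of splitting, with $dA=0$, gives $H\in L^\perp$.

Let $\kappa\in K_0$. By \eqref{eq:GDiff}, the harmonic form $\kappa^*F-F$ is exact, hence zero. Thus $\kappa$ preserves $L$ and $L^\perp$, and \eqref{eq:GDiff} gives $\kappa^*H-H\in L\cap L^\perp=0$. Finally, write $V_+=(g,zc_0)$ by Lemma \ref{lem:hodge} and change the splitting by $z$, which leaves $T$ unchanged.
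\end{proof}

We fix this splitting. Then $K_0\subset\GDiff$ acts on $\GM$ by pull-back, and it preserves $Z$ and $C$. By construction, $\sigma(\kappa^*u)=\kappa^{-1}\sigma(u)\kappa$ for $\kappa\in K_0$. The elements of $\GDiff$ covering $\kappa\in K_0$ are the products $\kappa z$ with $z\in Z$. For $c,c'\in C$, the uniqueness in Lemma \ref{lem:hodge} gives
\begin{equation}\label{eq:rigid}
(g_1,c)\cdot\kappa z=(g_2,c')\ \Longrightarrow\ z=e\ \text{ and }\ \kappa^*c=c'.
\end{equation}
In particular, $\Isom(V_+)$ is the stabilizer of $c_0$ in $K_0$, and is a compact Lie group.

It remains to normalize by a compact group. Let $Q\subset K$ be a closed subgroup with Lie algebra $\fq$, and let $w$ be a tuple of smooth tensor fields, with stabilizer $Q_w$. Call $v$ \emph{normal at $w$} if $\langle v,\cL_Xw\rangle_{L^2}=0$ for all $X\in\fq$.

\begin{lemma}\label{lem:compact}
There is an $L^2$ ball $\mathcal B$ about $w$ with the following properties.
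\begin{enumerate}
\item[i)] If $w+v_1$ and $w+v_2$ lie in $\mathcal B$, with $v_1,v_2$ normal at $w$, and $\kappa^*(w+v_1)=w+v_2$ with $\kappa\in Q$, then $\kappa\in Q_w$.
\item[ii)] There is a smooth map $q\colon\mathcal B\to Q$ such that $(q(w')^{-1})^*w'-w$ is normal at $w$. It satisfies $q(\kappa^*w')=\kappa^{-1}q(w')\kappa$ for $\kappa\in Q_w$, and $q(w')=e$ if $w'-w$ is normal at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $Q$ acts orthogonally on $L^2$, and the orbit of $w$ is a compact smooth submanifold. On a tubular neighbourhood of it, the nearest-point projection is smooth and equivariant, and its fibre over $w$ is a normal disc. This gives i). For ii), write the point nearest to $w'$ as $(\exp Y)^*w$, with $Y\in\fq$ small and orthogonal to the Lie algebra of $Q_w$, and put $q(w')=\exp Y$.
\end{proof}

\subsection{Proof of the slice theorem}

Put $G=\Isom(V_+)$ and
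\[
\nu=\{(h,c)\in\ker\delta_g\times C\mid c\perp\cL_Xc_0\text{ for all }X\in\fk\},\qquad\cS=V_++\{v\in\nu\mid\|v\|_{H^k}<\varepsilon\},
\]
where $k$ is large and $\varepsilon$ is small. The operator $1-D(D^*D+p)^{-1}D^*$ projects onto $\ker\delta_g$, and the second factor of $\nu$ has finite codimension in $C$. So $\nu$ is the image of a projection that is bounded at every level, and $\cS$ is a strong ILH submanifold.

\begin{proposition}\label{prop:gauge}
There are a $G$-invariant open set $\cO\supset\cS$ and a continuous map $f\colon\cO\to\GDiff$ such that $f=e$ on $\cS$,
\[
f(V\cdot\kappa)=\kappa^{-1}f(V)\kappa\quad\text{for }\kappa\in G,
\]
and $s(V):=V\cdot f(V)^{-1}$ is an ILH smooth map from $\cO$ to $\cS$.
\end{proposition}

\begin{proof}
Let $V=(g',m)$ be near $V_+$. By Lemmas \ref{lem:metric} and \ref{lem:hodge},
\[
V\cdot\sigma(u_{g'})^{-1}=(g_1,z^{-1}c)=(g_1,c)\cdot z,\qquad g_1\in\ker\delta_g,\ z\in Z,\ c\in C.
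\]
By Lemma \ref{lem:compact}, with $Q=K_0$ and $w=c_0$, we have $(g_1,c)\cdot q(c)^{-1}\in V_++\nu$. Set
\[
f(V)=q(c)\,z\,\sigma(u_{g'}).
\]
Each step is $G$-equivariant and ILH smooth on a $G$-invariant neighbourhood of $V_+$, and each factor is trivial if $V\in V_++\nu$. Choose $k$ and $\varepsilon$ so that $\cS$ lies in this neighbourhood and in $\cN\times\mathcal B$, and let $\cO=s^{-1}(\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slice}]
Property a) holds because $G$ preserves $V_+$, $\nu$ and the norm. For b), let $\Phi$ map a point of $\cS$ into $\cS$. By Lemma \ref{lem:metric}\,ii), $\Phi$ covers an isometry of $g$. By \eqref{eq:rigid}, $\Phi\in K_0$. By Lemma \ref{lem:compact}\,i), $\Phi\in G$.

For c), note that $\cS\cdot\GDiff=\cO\cdot\GDiff$ is open. By b), the formula
\[
r(V\cdot\Phi)=V_+\cdot\Phi,\qquad V\in\cS,\ \Phi\in\GDiff,
\]
defines an equivariant retraction of this set onto the orbit of $V_+$, and $r^{-1}(V_+)=\cS$ by a). On $\cO$ we have $r(V)=V_+\cdot f(V)$, so $r$ is continuous there, and hence everywhere by equivariance. Let $\cU$ be the intersection of $\cO$ with the orbit, and let $\chi=f|_\cU$. Then $V_+\cdot\chi(V_1)=r(V_1)=V_1$, so $\chi$ is a section. The map in c) sends $\cU\times\cS$ to the open set $r^{-1}(\cU)$, and it has the continuous inverse
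\[
V\mapsto\big(r(V),\ V\cdot\chi(r(V))^{-1}\big).\qedhere
\]
\end{proof}

\section{The stratification of the moduli space}\label{sec:strata}

\subsection{Metrics with a given isometry group}

Let $\Fix(G)$ be the set of generalized metrics fixed by a subgroup $G\subset\GDiff$.

\begin{proposition}\label{prop:dense}
If $G$ is the isometry group of some generalized metric, then the generalized metrics with isometry group exactly $G$ are dense in $\Fix(G)$.
\end{proposition}

\begin{proof}
Let $\mathcal Y\subset\Fix(G)$ be the closure of this set of metrics. Since the action is affine, $\Fix(G)$ is convex. It therefore suffices to show that the nonempty closed set $\mathcal Y$ is open in $\Fix(G)$.

Take $V_+\in\mathcal Y$, put $G'=\Isom(V_+)\supset G$, and construct $\nu,\cS,\cO,f,s$ at $V_+$. By Theorem \ref{th:slice}\,b), the isometry group of $V_++v\in\cS$ is the stabilizer of $v$ in $G'$. For $V\in\cO\cap\Fix(G)$, equivariance shows that $f(V)$ commutes with $G$. Hence $s(V)\in\Fix(G)$, and the action of $f(V)$ preserves both $\mathcal Y$ and the set of metrics with isometry group $G$. This has two consequences. Since $V_+\in\mathcal Y$, some $v\in\nu$ has stabilizer exactly $G$ in $G'$. Moreover, it is enough to prove that $\cS\cap\Fix(G)\subset\mathcal Y$.

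So let $V_++w\in\cS\cap\Fix(G)$. Let $\mathfrak g'$ be the Lie algebra of $G'$. The centralizer of $G$ in $G'$ is compact, and its Lie algebra consists of the $G$-fixed elements of $\mathfrak g'$. Replace $v$ by a point of its orbit under this centralizer at which $\langle v,w\rangle_{L^2}$ is largest. This does not change the stabilizer of $v$. Now the linear form
\[
X\mapsto\langle v,\cL_Xw\rangle_{L^2}=-\langle\cL_Xv,w\rangle_{L^2}
\]
on $\mathfrak g'$ vanishes on the $G$-fixed elements. It is also $G$-invariant, so it vanishes identically, by averaging over $G$. Thus $v$ is normal at $w$ for the group $G'$.

By Lemma \ref{lem:compact}\,i), for small $t>0$ an element of $G'$ fixing $w+tv$ fixes $w$, hence $v$, and so lies in $G$. Therefore $V_++w+tv$ has isometry group $G$, and $V_++w\in\mathcal Y$.
\end{proof}

\subsection{The strata}

We use repeatedly that a compact Lie group is not isomorphic to a proper closed subgroup of itself, as one sees by comparing dimensions and numbers of components.

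\begin{proof}[Proof of Theorem \ref{th:strata}]
By this remark, $\le$ is a partial order. Let $G=\Isom(V_+)$, with $\cS$, $\cO$ and $s$ as above. For $V\in\cO$, the group $\Isom(V)$ is conjugate to $\Isom(s(V))\subset G$. Hence
\begin{equation}\label{eq:semi}
(\Isom(V))\le(G),\quad\text{with equality if and only if }s(V)\in\Fix(G).
\end{equation}

a) Fix a countable base of $\GM$. For each class $(G)$, choose $V_+$ of this class and a basic open set containing $V_+$ and contained in $\cO$. By \eqref{eq:semi}, $(G)$ is the greatest class occurring in that set, and so is determined by it. There are thus countably many classes.

b) If $V_j$ and $V_j\cdot\Phi_j$ converge, then Lemma \ref{lem:proper} and \eqref{eq:action} show that a subsequence of $\Phi_j$ converges in $\GDiff$. So the orbit relation is closed and, the quotient map being open, $\GR$ is Hausdorff.

The map $\cS\to\GR$ is open, because an open set $W\subset\cS$ has the same saturation as $s^{-1}(W)$. Its fibres are the $G$-orbits, by Theorem \ref{th:slice}. By \eqref{eq:semi}, it restricts to a homeomorphism from $\cS\cap\Fix(G)$ onto an open subset of $\GR_{(G)}$. The set $\cS\cap\Fix(G)$ is a ball in the ILH chain of $G$-fixed vectors of $\nu$, and we take it as a chart. If $V_1\cdot\Phi=V_2$ for points $V_1,V_2$ of two such charts, then the transition map near $V_1$ is $V\mapsto s_2(V\cdot\Phi)$, where $s_2$ is the projection onto the second slice. This map is ILH smooth.

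c) The first assertion follows from \eqref{eq:semi}, applied at a point of the intersection. If $(G)\le(G')$, then each point of $\GR_{(G')}$ has a representative in $\Fix(G)$, and Proposition \ref{prop:dense} places it in $\overline{\GR_{(G)}}$.

d) By \eqref{eq:action}, $(g,m)\mapsto g$ induces a continuous surjection $\GR\to\cR$. For $(g+h,c)\in\cS\cap\Fix(G)$, Lemma \ref{lem:metric}\,ii) gives $\Isom(g+h)\subset K$. So $g+h$ and $g$ lie in the same stratum of $\cR$ if and only if $h$ is $K$-invariant. In the chart this is a linear subspace, and averaging $h$ over $K$ is a projection onto it that is bounded at every level.
\end{proof}

\subsection{Relation with the strata of Riemannian metrics}

The following example shows that the preimage of a stratum of $\cR$ need not be a union of the sets $\GR_{(G)}$.

\begin{example}\label{ex:false}
Let $E$ be the exact algebroid with $H=0$ over $S^3\subset\mathbb R^4$, and let $g$ be the round metric. Take congruent radial bump functions $b_1,\dots,b_4$, supported in disjoint balls about the coordinate vectors. The function $\rho=b_1+2b_2+3b_3-6b_4$ has integral zero, so $\rho\,\mathrm{dvol}_g=d\omega$ for some $\omega\in\Om^2$.

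An element $(\phi,B)$ of $\Isom(g,\omega)$ has $\phi\in\mathrm O(4)$, and $B=\phi^*\omega-\omega$ is closed. Thus $\phi$ preserves $|\rho|$, so it fixes the four coordinate vectors, and $\Isom(g,\omega)$ is trivial. By \eqref{eq:semi}, $\Isom(g',\omega)$ is also trivial for every $g'$ near $g$. We may take $g'$ of non-constant curvature, so that $\Isom(g')$ is not conjugate to $\mathrm O(4)$. Hence $\GR_{(\{e\})}$ meets the preimage of the stratum of $g$ without being contained in it.
\end{example}

\end{document}
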